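\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\X}{\mathsf X}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\D}{\,\mathrm d}
\newcommand{\ds}{\,\frac{\mathrm ds}{s}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Cone}{\mathcal C}
\newcommand{\Num}{\mathcal N}
\newcommand{\Ball}{\mathsf B}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
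\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Fredholm criteria and Weyl laws\\ for Shubin calculi of arbitrary actions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ewert and Schmitt attach a pseudodifferential calculus to every Shubin action of a graded Lie group on a graded vector space. Under two further hypotheses, called (P) and (R), they show that a Rockland condition implies the Fredholm property and discreteness of the spectrum. We remove both hypotheses and sharpen both conclusions.

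For every Shubin action, an operator has a parametrix in the calculus if and only if it and its adjoint satisfy the Rockland condition on a cone of Helffer--Nourrigat type. Operators of negative order are compact exactly when the action is transitive. In that case the same condition characterizes the Fredholm operators, and the self-adjoint ones of order $m>0$ obey a Weyl law $\Num(\lambda)\sim c\,\lambda^{a/m}(\log\lambda)^b$, with $a$, $b$ and $c$ given by the orbit method. The proof works in any irreducible representation of a graded group. In particular, it gives the leading term for every Schr\"odinger operator with polynomial magnetic field, semibounded polynomial potential and discrete spectrum.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A pseudodifferential calculus on a non-compact space gives spectral information only if it controls operators at infinity. On $\RR^n$ the Shubin calculus \cite{Shu87} does so. An operator in it is Fredholm precisely when it is elliptic, and the eigenvalues of a positive elliptic operator are counted by a volume in phase space. We prove the corresponding statements for the calculi that Ewert and Schmitt \cite{ES24} associate with actions of graded Lie groups.

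\paragraph{Shubin calculi for group actions}
Let $G$ be a graded Lie group with dilations $\alpha$, and let $X_1,\dots,X_n$ be a basis of its Lie algebra with degrees $q_1,\dots,q_n$. Let $\X=\RR^d$, $d\geq1$, carry dilations $\beta$. A polynomial right action $\theta^1$ of $G$ on $\X$ is a \emph{Shubin action} if $\theta^t_v=\beta_t\circ\theta^1_{\alpha_t(v)}\circ\beta_{t^{-1}}$ extends smoothly to $t=0$. From such an action, \cite{ES24} constructs spaces $\Psi^m_\Gamma$ of fibred distributions on the groupoid $\X\rtimes G$ and operators $\Op(\Psi_\Gamma^m)$ on $\X$. These operators include the fundamental vector fields $\widehat X_j$ and the multiplications by polynomials.

The analytic results of \cite[Section~6]{ES24} rest on two hypotheses:
\begin{itemize}
\item[(P)] the map $(x,v)\mapsto(x,\theta^1_v(x))$ is a polynomial diffeomorphism $\X\times G\to\X\times\X$;
\item[(R)] the limit action $\theta^0$ is linear.
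\end{itemize}
Under (R), ellipticity is a Rockland condition on the group $\X^*\rtimes^0G$. Under (P) and (R) there is a Sobolev scale, elliptic operators are Fredholm, and self-adjoint elliptic operators of positive order have discrete spectrum.

\paragraph{Objectives}
Both hypotheses exclude examples considered in \cite{ES24}. Property (P) fails for the actions behind the Grushin and Kolmogorov operators, and (R) fails for an action of the Engel group on itself. Moreover, if $\Op$ is not injective, the principal cosymbol need not be determined by the operator. In \cite[Remark~5.24]{ES24} it is suggested that a Helffer--Nourrigat cone might repair this when (R) holds. Our first aim is to carry this out for all Shubin actions. Our second aim is to replace discreteness of the spectrum by the leading term of the eigenvalue counting function.

\paragraph{Linearization}
The translates under $G$ of the coordinate functions on $\X\times\RR$ span a finite-dimensional space $W$ of polynomials. The group $N=W\rtimes G$ is graded and has a natural unitary representation $\pi$ on $L^2(\X)$. We show that $\Op(\Psi^m_\Gamma)$ is exactly the image under $\pi$ of the essentially homogeneous distributions of order $m$ on $N$. The space $\X\times\lie g^*$ sits in $\lie n^*$ as a union of coadjoint orbits. So does the cone $\Cone\subseteq\X\times\lie g^*$ of all limits
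\begin{equation}\label{eq:cone-intro}
\lim_{k\to\infty}\Bigl(\beta_{t_k}(x_k),\ \bigl(t_k^{q_j}\langle\xi_k,\widehat X_j(x_k)\rangle\bigr)_{j=1}^n\Bigr),\qquad t_k\searrow0,\quad (x_k,\xi_k)\in T^*\X .
\end{equation}

\paragraph{Ellipticity and mapping properties}
Our main result is Theorem~\ref{thm:main}. For every Shubin action it gives the following.
\begin{enumerate}
\item Ellipticity in the sense of \cite{ES24} is the two-sided Rockland condition on $\X\times\lie g^*$.
\item The operators act continuously on a scale of Sobolev spaces.
\item An operator $P$ has a well-defined symbol $\sigma_\rho(P)$ in every non-trivial representation $\rho$ belonging to $\Cone$. It has a parametrix in the calculus if and only if all $\sigma_\rho(P)$ and $\sigma_\rho(P^*)$ are injective. We then call $P$ \emph{$\Cone$-elliptic}.
\item For a transitive action, $P$ is Fredholm if and only if it is $\Cone$-elliptic. For a non-transitive action the calculus contains no compact operator except $0$.
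\end{enumerate}

\paragraph{Weyl law}
Suppose that the action is transitive. There are a rational $a>0$ and an integer $b\geq0$ with
\begin{equation}\label{eq:volume-intro}
\vol\bigl\{(x,\xi)\in T^*\X : \norm{x}_\beta\leq r,\ \abs{\langle\xi,\widehat X_j(x)\rangle}\leq r^{q_j}\text{ for all }j\bigr\}\asymp r^a(\log r)^b\qquad(r\to\infty).
\end{equation}
We construct a measure $\nu$ on the representations belonging to $\Cone$, depending only on the action. For every positive $\Cone$-elliptic operator $P$ of order $m>0$, the number of eigenvalues below $\lambda$ satisfies
\begin{equation}\label{eq:weyl-intro}
\Num(\lambda,P)\sim m^{-b}\,\lambda^{a/m}(\log\lambda)^b\int\Num(1,\sigma_\rho(P))\D\nu(\rho),
\end{equation}
and the integral is finite and positive. There are versions for self-adjoint operators that are not semibounded and for non-elliptic operators of negative order. Under (P) one has $b=0$, but logarithms occur already for the Grushin action. We determine the leading term only and give no remainder estimate.

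\paragraph{Related work}
Cones of the type \eqref{eq:cone-intro} and their role in maximal estimates go back to Helffer and Nourrigat \cite{HN85}. Their conjecture on manifolds was proved by Androulidakis, Mohsen and Yuncken \cite{AMY22}, and Mohsen has since given abstract and microlocal versions \cite{Moh26a,Moh26b}. Theorem~\ref{thm:parametrix} is a statement of the same kind. Its proof uses an idea of Hebisch \cite{Heb98}, namely to add a kernel that vanishes on the cone and is Rockland elsewhere. What we contribute here is the linearization of the Shubin calculus and a choice of the added kernel that $\pi$ annihilates exactly. This yields a parametrix inside the calculus.

For Rockland operators in an irreducible representation, ter Elst and Robinson \cite{tER97} bound $\Num(\lambda)$ from both sides by volumes in the coadjoint orbit. Rottensteiner and Ruzhansky \cite{RR22} apply this to oscillators on the Heisenberg group, and Mohamed and Nourrigat \cite{MN91} prove bounds of this type for Schr\"odinger operators. Such bounds determine $\Num(\lambda)$ up to constant factors. Exact asymptotics are known in several other settings:
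\begin{itemize}
\item elliptic elements of the enveloping algebra \cite{Man91};
\item compact filtered manifolds \cite{DH20};
\item spatially localized negative powers of Rockland operators on a graded group \cite{LMSZ26};
\item sub-Laplacians on compact singular sub-Riemannian manifolds \cite{CHT22}, where subanalytic geometry produces logarithmic factors, as it does here.
\end{itemize}

The work closest to \eqref{eq:weyl-intro} is that of Boyarchenko and Levendorskii \cite{BL06}. They conjectured orbit method formulas for Schr\"odinger operators with quasi-homogeneous polynomial fields and verified them in many cases. The idea of passing to a scaling limit of the orbital measure and integrating counting functions over the limit orbits is theirs. We rescale by the graded dilations, and we make no claim about their formulas in the original normalization. To our knowledge, the existence of a leading term was not known for general Rockland operators in irreducible representations, nor for general polynomial fields. Corollaries~\ref{cor:rockland} and~\ref{cor:schroedinger} establish it.

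\paragraph{Outline}
Section~\ref{sec:graded} collects known results. Section~\ref{sec:calculus} treats the calculus of a unitary representation of a graded group, and Section~\ref{sec:weyl} proves the Weyl law in the irreducible case. Section~\ref{sec:shubin} applies this to Shubin actions. Section~\ref{sec:examples} contains examples and the application to Schr\"odinger operators.

\paragraph{Notation}
We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. The homogeneous dimensions of $\alpha$ and $\beta$ are $Q(\alpha)$ and $Q(\beta)$, and $\norm{\cdot}_\beta$ is a homogeneous quasi-norm on $\X$.

\section{Graded Lie groups and their representations}\label{sec:graded}

This section fixes conventions and states the results from the literature on which we rely. Let $N$ be a graded Lie group, and let $(Y_j)$ be a basis of its Lie algebra $\lie n$ with $Y_j$ of degree $d_j\in\NN$. We write $\delta_\lambda$ for the dilations of $N$ and $\lie n$, for their transposes on $\lie n^*$, and for the push-forward of distributions. Functions are regarded as distributions by means of Haar measure, and elements of the enveloping algebra as distributions supported at the unit.

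Let $\rho$ be a unitary representation on $\Hil_\rho$. The convolution $^*$-algebra $\mathcal E'(N)+\Sch(N)$ acts on the smooth vectors $\Hil^\infty_\rho$ by $\rho(u)=\int u(g)\rho(g)\D g$. We put $\rho_\lambda=\rho\circ\delta_\lambda$, so that $\rho_\lambda(u)=\rho(\delta_\lambda u)$. The Euclidean Fourier transform is $\widehat u(\ell)=\int_{\lie n}u(\exp Y)\E^{\I\ell(Y)}\D Y$.

\subsection{The orbit method}

Let $\rho^\ell$ be the irreducible representation attached to $\ell\in\lie n^*$. For an $\Ad^*$-invariant set $K\subseteq\lie n^*$ put
\[\Irr(K)=\{\rho^\ell:\ell\in K,\ \ell\neq0\}\subseteq\widehat N .\]
Thus $\Irr(K)$ never contains the trivial representation. We use four facts.
\begin{itemize}
\item[(K1)] Kirillov's bijection $\lie n^*/N\to\widehat N$ is a homeomorphism \cite{Bro73}. Hence $\ell\mapsto\norm{\rho^\ell(c)}$ is lower semicontinuous for $c\in C^*(N)$. The \emph{support} $\Orb_\rho$ of a unitary representation $\rho$ is the set of $\ell$ for which $\rho^\ell$ is weakly contained in $\rho$. It is closed and invariant, $\Orb_{\rho_\lambda}=\delta_\lambda\Orb_\rho$, and $\norm{\rho(c)}=\sup_{\ell\in\Orb_\rho}\norm{\rho^\ell(c)}$.
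\item[(K2)] Let $\lie m$ be a subalgebra with $\ell([\lie m,\lie m])=0$. The representation induced from the character $\E^{\I\ell}$ of $\exp\lie m$ has as support the closure of $\Ad^*(N)(\ell+\lie m^\perp)$ \cite{CGG87}. It is irreducible if $\lie m$ is maximal isotropic for $\ell([\cdot,\cdot])$.
\item[(K3)] If $\rho$ is irreducible, then $\Orb_\rho$ is a single orbit, of dimension $2k$ say, with symplectic form $\omega$. Its Liouville measure $\mu_\rho=\abs{\omega^k}/((2\pi)^kk!)$ is tempered. It is a multiple of the image of Lebesgue measure under a polynomial parametrization $\RR^{2k}\to\Orb_\rho$. For $f\in\Sch(N)$ the operator $\rho(f)$ is of trace class and $\Tr\rho(f)=\int\widehat f\D\mu_\rho$. See \cite[Chapters~3 and~4]{CG90}.
\item[(K4)] If $\rho$ is irreducible, then $\rho(\Sch(N))$ consists of all operators that extend continuously from the distribution vectors to $\Hil^\infty_\rho$ \cite{How77}.
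\end{itemize}

\subsection{Essentially homogeneous distributions and the Rockland condition}

The space $\Ess^m(N)$ consists of the $u\in\mathcal E'(N)+\Sch(N)$ with $\delta_\lambda u-\lambda^mu\in\Sch(N)$ for all $\lambda>0$. Equivalently, $\widehat u$ is smooth, and outside a compact set it is the sum of a Schwartz function and a smooth $m$-homogeneous function $U$ \cite{Tay84}. Orders add under convolution and are preserved by the involution.

Let $\Sch_0(N)$ be the $^*$-ideal in $\Sch(N)$ of functions all of whose moments vanish. Let $u_\infty$ be a tempered distribution whose Fourier transform equals $U$ away from $0$. It is unique up to a polynomial and acts on $\Sch_0(N)$ by convolution. For $\rho\in\Irr(\lie n^*)$ the \emph{symbol} of $u$ is the operator on $\Hil_\rho^\infty$ with
\[\sigma_\rho(u)\rho(f)=\rho(u_\infty*f)\qquad\text{for }f\in\Sch_0(N).\]
It respects products and adjoints, vanishes on $\Sch(N)$, and equals $\rho(D)$ for a homogeneous element $D$ of the enveloping algebra. See \cite[Appendix~A]{ES24}.

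\begin{theorem}[{\cite[Theorem~6.2]{CGGP92}, \cite[Theorem~A.1]{ES24}}]\label{thm:cggp}
Let $u\in\Ess^m(N)$ and suppose that $\sigma_\rho(u)$ is injective for all $\rho\in\Irr(\lie n^*)$. Then there is $u'\in\Ess^{-m}(N)$ with $u'*u-1\in\Sch(N)$.
\end{theorem}

\begin{theorem}[\cite{Heb98}]\label{thm:hebisch}
Let $K\subseteq\lie n^*$ be closed and invariant under the coadjoint action and the dilations. There is an essentially homogeneous distribution $p$ such that $\sigma_\rho(p)=0$ for $\rho\in\Irr(K)$ and $\sigma_\rho(p)$ is injective for $\rho\in\Irr(\lie n^*\setminus K)$.
\end{theorem}

Hebisch states this for a homogeneous kernel that is smooth away from the unit. Multiplying that kernel by a cut-off function gives $p$.

Fix a common multiple $q$ of the $d_j$ and the positive Rockland operator $R=\sum_j(-\I Y_j)^{2q/d_j}$. By Theorem~\ref{thm:cggp}, convolution with $R$ on either side is a bijection of $\Sch_0(N)$. For every unitary $\rho$ the operator $\rho(R)$ is essentially self-adjoint, and we set
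\[L_\rho=\overline{\rho(R)}^{\,1/2q},\qquad\text{so that }L_{\rho_t}=tL_\rho .\]
If $x\mapsto\psi(x^{1/2q})$ is a Schwartz function on $[0,\infty)$, Hulanicki's theorem gives $k_\psi\in\Sch(N)$ with $\rho(k_\psi)=\psi(L_\rho)$ for all $\rho$; see \cite{Hul84} and \cite[Chapter~4]{FR16}. If $\psi$ is flat at $0$, then $k_\psi$ is divisible by every power of $R$, so it lies in $\Sch_0(N)$. For $\rho\in\Irr(\lie n^*)$ the operator $L_\rho$ has a compact inverse.

The following description of $\Ess^m(N)$ is standard; compare Debord and Skandalis \cite{DS14}. We include the short proof.

\begin{lemma}\label{lem:integral}
\begin{enumerate}
\item The elements of $\Ess^m(N)$ are the distributions
\begin{equation}\label{eq:integral}
u=\int_0^1s^{-m}\delta_s\phi\ds+g,\qquad\phi\in\Sch_0(N),\ g\in\Sch(N).
\end{equation}
\item For such $u$ and for $f\in\Sch_0(N)$ one has, with convergence in $\Sch(N)$,
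\begin{equation}\label{eq:limit}
u_\infty*f=\int_0^\infty s^{-m}(\delta_s\phi)*f\ds=\lim_{t\to0}t^m(\delta_{1/t}u)*f .
\end{equation}
\item For $\rho\in\Irr(\lie n^*)$ and $\zeta\in\Hil_\rho^\infty$ there is $f\in\Sch_0(N)$ with $\rho(f)\zeta=\zeta$. Consequently $\sigma_\rho(u)\zeta=\int_0^\infty s^{-m}\rho_s(\phi)\zeta\ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\widehat\phi$ is flat at $0$, the function $\int_0^1s^{-m}\widehat\phi\circ\delta_s\ds$ is smooth. Outside a compact set it differs from the homogeneous function $\int_0^\infty s^{-m}\widehat\phi\circ\delta_s\ds$ by a Schwartz function. Conversely, given $U$, take $\widehat\phi=\chi U$, where $\chi\in C_c^\infty(\lie n^*\setminus0)$ satisfies $\int_0^\infty\chi\circ\delta_s\ds=1$.

(2) Let $g'\in\Sch(N)$ and $k\in\NN$, and write $\phi=\phi'*R^k$. Then $(\delta_s\phi)*g'=s^{2qk}(\delta_s\phi')*R^k*g'$. Hence $(\delta_s\phi)*g'=O(s^\infty)$ in $\Sch(N)$ as $s\to0$. In the same way $g'*\delta_sf=O(s^\infty)$, and therefore $(\delta_{1/s}g')*f=\delta_{1/s}(g'*\delta_sf)=O(s^\infty)$. So the integral in \eqref{eq:limit} converges, and by the proof of (1) it equals $u_\infty*f$. The second equality follows from
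\[t^m\delta_{1/t}u=\int_0^{1/t}s^{-m}\delta_s\phi\ds+t^m\delta_{1/t}g .\]

(3) The highest homogeneous component of $\lie n$ that $\rho$ does not annihilate acts by scalars. So there is $Z\in\lie n$ with $\rho(Z)=\I$. By (K4) there is $f'\in\Sch(N)$ with $\rho(f')\zeta=\zeta$. Choose $\vartheta\in\Sch(\RR)$ such that $\widehat\vartheta$ vanishes near $0$ and $\widehat\vartheta(1)=1$. Then $f=\int\vartheta(r)f'(\exp(-rZ)\,\cdot\,)\D r$ lies in $\Sch_0(N)$ and $\rho(f)=\rho(f')$.
\end{proof}

\section{The calculus of a representation}\label{sec:calculus}

In this section $\pi$ is a unitary representation of $N$ on $\Hil\neq0$. We assume that one of the basis vectors $Y_j$, denoted by $T$, is central of degree $1$ and satisfies $\pi(T)=\I$. This can always be arranged by passing to $N\times\RR$. We define spaces of operators on $\Hil^\infty$ by
\[\Psi^m_\pi=\pi(\Ess^m(N)),\qquad\Psi_\pi^{-\infty}=\pi(\Sch(N)).\]
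Convolution with $-\I T$ shows that $\Psi_\pi^{m-1}\subseteq\Psi^m_\pi$.

\subsection{Sobolev spaces and mapping properties}

Put $\Lambda=L_\pi$. The summand of $R$ belonging to $T$ gives $\Lambda\geq1$. Let $\Hil^s$ be the completion of $\Hil^\infty$ in the norm $\norm{\zeta}_s=\norm{\Lambda^s\zeta}$, and let $\Hil^{-\infty}=\bigcup_s\Hil^s$.

\begin{proposition}\label{prop:mapping}
\begin{enumerate}
\item For every $r\in\RR$ there is $e_r\in\Ess^r(N)$ with $\pi(e_r)=\Lambda^r$ and $\sigma_\rho(e_r)=L_\rho^r$ for all $\rho\in\Irr(\lie n^*)$.
\item Every $P\in\Psi^m_\pi$ is bounded $\Hil^{s+m}\to\Hil^s$ for all $s$, and $\bigcap_s\Hil^s=\Hil^\infty$.
\item If $\pi$ is irreducible, the inclusion $\Hil^{s}\to\Hil^{s'}$ is compact for $s>s'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $\psi\in C_c^\infty(0,1)$ with $\int s^{-r}\psi(s)\ds=1$ and put $e_r=\int_0^1s^{-r}\delta_sk_\psi\ds$. As $\Lambda\geq1$, we get $\pi(e_r)=\int_0^1s^{-r}\psi(s\Lambda)\ds=\Lambda^r$. The symbol is computed by Lemma~\ref{lem:integral}(3).

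(2) Let $P=\pi(u)$ with $u$ as in \eqref{eq:integral}. For $j\geq0$ let $E_j$ be the spectral projection of $\Lambda$ for $[2^j,2^{j+1})$. For all $k,l\in\ZZ$ the operator
\[(s\Lambda)^{2qk}\pi_s(\phi)(s\Lambda)^{2ql}=\pi_s(R^k*\phi*R^l)\]
is bounded uniformly in $s$. With $\gamma(x)=\min(x,1/x)$ we obtain, for every $M$,
\[\norm{E_i\pi_s(\phi)E_j}\leq C_M\gamma(2^is)^{M}\gamma(2^js)^{2M}\leq C_M2^{-M\abs{i-j}}\gamma(2^js)^M .\]
The same argument with $s=1$ and $k,l\geq0$ gives $\norm{E_i\pi(g)E_j}\leq C_M2^{-M(i+j)}$. For $M>\abs m$, integration in $s$ yields $\norm{E_iPE_j}\leq C'_M2^{jm-M\abs{i-j}}$. Schur's test now proves boundedness. Applied to the enveloping algebra, this shows $\bigcap_s\Hil^s=\Hil^\infty$.

(3) In this case $\Lambda^{-1}$ is compact.
\end{proof}

\subsection{The principal symbol}

\begin{definition}\label{def:cone}
The \emph{cone} $\Cone=\Cone_\pi$ of $\pi$ is the set of all limits of sequences $\delta_{t_k}\ell_k$ with $t_k\searrow0$ and $\ell_k\in\Orb_\pi$.
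\end{definition}

We have $\ell(T)=t$ on $\delta_t\Orb_\pi$. Therefore the closure of $\bigcup_{t>0}\delta_t\Orb_\pi$ is
\begin{equation}\label{eq:K}
K=\Cone\cup\bigcup_{t>0}\delta_t\Orb_\pi,\qquad\text{and}\qquad\Cone=\{\ell\in K:\ell(T)=0\}.
\end{equation}
Both sets are closed and invariant under the coadjoint action and the dilations.

\begin{lemma}\label{lem:positivity}
Let $u=u^*\in\Ess^m(N)$ and $\pi(u)\geq0$. Then $\sigma_\rho(u)\geq0$ for all $\rho\in\Irr(\Cone)$.
\end{lemma}

\begin{proof}
Let $f\in\Sch_0(N)$. By \eqref{eq:limit}, the self-adjoint elements $g^t=t^mf^**(\delta_{1/t}u)*f$ converge in $\Sch(N)$ to $g=f^**(u_\infty*f)$. Moreover
\[\pi_t(g^t)=t^m\pi_t(f)^*\pi(u)\pi_t(f)\geq0.\]
So the negative part $g_-\in C^*(N)$ satisfies $\norm{\pi_t(g_-)}\leq\norm{g-g^t}_{L^1}\to0$. Let $\rho=\rho^\ell$, where $\ell=\lim\delta_{t_k}\ell_k$ as in Definition~\ref{def:cone}. By (K1),
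\[\norm{\rho(g_-)}\leq\liminf_k\norm{\rho^{\delta_{t_k}\ell_k}(g_-)}\leq\liminf_k\norm{\pi_{t_k}(g_-)}=0 .\]
Thus $\rho(f)^*\sigma_\rho(u)\rho(f)\geq0$ for all $f\in\Sch_0(N)$, and Lemma~\ref{lem:integral}(3) gives the claim.
\end{proof}

If $\pi(u)=0$, the lemma applies to $\pm(u+u^*)$ and $\pm\I(u-u^*)$, so $\sigma_\rho(u)=0$ on $\Irr(\Cone)$. This justifies the next definition.

\begin{definition}
The \emph{principal symbol} of $P=\pi(u)\in\Psi_\pi^m$ is the family $\sigma_\rho(P)=\sigma_\rho(u)$, $\rho\in\Irr(\Cone)$. We call $P$ \emph{$\Cone$-elliptic} if $\sigma_\rho(P)$ and $\sigma_\rho(P^*)$ are injective on $\Hil_\rho^\infty$ for all $\rho\in\Irr(\Cone)$.
\end{definition}

The symbol of order $m$ vanishes on $\Psi^{m-1}_\pi$, because $\rho(T)=0$ on $\Irr(\Cone)$. Lemma~\ref{lem:positivity}, applied to $\norm P^2-P^*P$, gives
\begin{equation}\label{eq:norm}
\norm{\sigma_\rho(P)}\leq\norm P\qquad\text{for }P\in\Psi^0_\pi,\ \rho\in\Irr(\Cone).
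\end{equation}
The next lemma shows that the operator determines the symbol in no other representation.

\begin{lemma}\label{lem:h}
There is $h\in\Ess^0(N)$ such that $\pi(h)=0$ and $\langle\sigma_\rho(h)\zeta,\zeta\rangle>0$ for all $\rho\in\Irr(\lie n^*\setminus\Cone)$ and $0\neq\zeta\in\Hil^\infty_\rho$.
\end{lemma}

\begin{proof}
Let $k=k_\psi\in\Sch_0(N)$ for $\psi(x)=\exp(-x^{2q}-x^{-2q})$. Then $\rho(k)$ is injective for all $\rho\in\Irr(\lie n^*)$. Take $p$ from Theorem~\ref{thm:hebisch} for the set $K$ in \eqref{eq:K}, and put $f=p_\infty*k\in\Sch_0(N)$. The operator $\rho(f)=\sigma_\rho(p)\rho(k)$ is injective on $\Irr(\lie n^*\setminus K)$ and zero on $\Irr(K)$. The trivial representation also annihilates $f$. By (K1), $\pi_s(f)=0$ for all $s>0$.

Next choose $\vartheta\in\Sch(\RR)$ with $0\neq\widehat\vartheta\in C_c^\infty(1,2)$, and put $g=\int\vartheta(r)k(\exp(-rT)\,\cdot\,)\D r\in\Sch_0(N)$. If $\rho(T)=\I\tau$, then $\rho_s(g)=\widehat\vartheta(s\tau)\rho_s(k)$. In particular $\pi_s(g)=0$ for $s\leq1$. Hence
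\[h=\int_0^1\delta_s(f^**f+g^**g)\ds\]
satisfies $\pi(h)=0$. By Lemma~\ref{lem:integral},
\[\langle\sigma_\rho(h)\zeta,\zeta\rangle=\int_0^\infty\bigl(\norm{\rho_s(f)\zeta}^2+\norm{\rho_s(g)\zeta}^2\bigr)\ds .\]
If $\rho\in\Irr(\lie n^*\setminus K)$, the first summand is positive. If $\rho\in\Irr(K\setminus\Cone)$, then $\tau>0$ and the second summand is positive on an interval.
\end{proof}

\subsection{Parametrices and Fredholm operators}

\begin{theorem}\label{thm:parametrix}
For $P\in\Psi^m_\pi$ and $s\in\RR$ the following are equivalent:
\begin{enumerate}
\item $\sigma_\rho(P)$ is injective on $\Hil_\rho^\infty$ for all $\rho\in\Irr(\Cone)$;
\item there is $Q\in\Psi_\pi^{-m}$ with $QP-1\in\Psi_\pi^{-\infty}$;
\item if $\zeta\in\Hil^{-\infty}$ and $P\zeta\in\Hil^s$, then $\zeta\in\Hil^{s+m}$;
\item there is $C>0$ with $\norm\zeta_{s+m}^2\leq C(\norm{P\zeta}_s^2+\norm\zeta_{s+m-1}^2)$ for all $\zeta\in\Hil^\infty$.
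\end{enumerate}
In particular, $P$ has a two-sided parametrix in $\Psi^{-m}_\pi$ if and only if it is $\Cone$-elliptic. If $\pi$ is irreducible, this holds if and only if $P\colon\Hil^{s+m}\to\Hil^s$ is Fredholm.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Write $P=\pi(u)$ and put $u'=e_{-m}*u$. The symbol of $u'^**u'+h\in\Ess^0(N)$ is injective on $\Irr(\Cone)$ by (1), since the symbol of $h$ vanishes there. It is injective on $\Irr(\lie n^*\setminus\Cone)$ by Lemma~\ref{lem:h}. Theorem~\ref{thm:cggp} provides a left inverse $u''\in\Ess^0(N)$ modulo $\Sch(N)$. As $\pi(h)=0$, we may take $Q=\pi(u'')P^*\Lambda^{-2m}$.

(2)$\Rightarrow$(3) follows from Proposition~\ref{prop:mapping}. For (3)$\Rightarrow$(4), apply the closed graph theorem to the inclusion of the Banach space $\{\zeta\in\Hil^{s+m-1}:P\zeta\in\Hil^s\}$ into $\Hil^{s+m}$.

(4)$\Rightarrow$(1). The operator $C(P^*\Lambda^{2s}P+\Lambda^{2s+2m-2})-\Lambda^{2s+2m}\in\Psi_\pi^{2s+2m}$ is non-negative. Lemma~\ref{lem:positivity} gives $\norm{L_\rho^{s+m}\zeta}^2\leq C\norm{L_\rho^s\sigma_\rho(P)\zeta}^2$ for $\rho\in\Irr(\Cone)$ and $\zeta\in\Hil_\rho^\infty$.

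Right parametrices are obtained by passing to $P^*$. Now let $\pi$ be irreducible. By Proposition~\ref{prop:mapping}(3) and Peetre's lemma, (4) says that $P\colon\Hil^{s+m}\to\Hil^s$ has closed range and finite-dimensional kernel. The last claim follows by applying this also to the adjoint $P^*\colon\Hil^{-s}\to\Hil^{-s-m}$.
\end{proof}

\section{Eigenvalue asymptotics}\label{sec:weyl}

We keep the setting of Section~\ref{sec:calculus} and assume that $\pi$ is irreducible and infinite-dimensional. We first show that the characters of the representations $\pi_t$ converge as $t\to0$ after normalization. Then we deduce the Weyl law from this convergence.

\subsection{The limit measure}

Let $S\subseteq(0,1)\times\RR^k$ be semialgebraic, with fibres $S_t$ of finite volume. By the theorem of Comte, Lion and Rolin \cite{CLR00}, $\vol(S_t)$ is a polynomial in globally subanalytic functions of $t$ and their logarithms. Such functions have convergent Puiseux expansions at $0$. Hence either $\vol(S_t)=0$ for all small $t$, or
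\begin{equation}\label{eq:clr}
\vol(S_t)\sim c\,t^{-a}\abs{\log t}^b\quad(t\to0)\qquad\text{with }c>0,\ a\in\mathbb Q,\ b\in\NN_0.
\end{equation}
By (K3) this applies to $\mu_\pi(\delta_{1/t}E)$ for every compact box $E\subseteq\lie n^*$. Put $\Ball_r=\{\ell:\abs{\ell(Y_j)}\leq r^{d_j}\text{ for all }j\}$. We define $a$, $b$ and $c_0>0$ by
\begin{equation}\label{eq:ab}
\mu_\pi(\Ball_r)\sim c_0\,r^a(\log r)^b\qquad(r\to\infty),
\end{equation}
and set $\mathsf w(t)=t^{-a}\abs{\log t}^b$. For some $\varepsilon>0$ and all large $r$, the preimage of $\Ball_r$ under the polynomial parametrization of $\Orb_\pi$ contains a ball of radius $r^\varepsilon$. Since $\dim\Orb_\pi>0$, it follows that $a>0$.

\begin{proposition}\label{prop:measure}
The measures $\mu_t=\mathsf w(t)^{-1}(\delta_t)_*\mu_\pi$ converge in $\Sch'(\lie n^*)$, as $t\to0$, to a non-zero $\Ad^*$-invariant measure $\mu_\infty$. It is concentrated on $\Cone\setminus\{0\}$ and satisfies $(\delta_r)_*\mu_\infty=r^{-a}\mu_\infty$ for $r>0$.
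\end{proposition}

\begin{proof}
From \eqref{eq:ab} we get $\mu_t(\Ball_r)\to c_0r^a$ for every $r>0$, and
\begin{equation}\label{eq:tail}
\mu_t(\Ball_r)\leq Cr^a(1+\log r)^b\qquad\text{for }r\geq1,\ t\leq\tfrac12 .
\end{equation}
So the family is relatively compact in the vague topology. For a compact box $E$ the function $\mu_t(E)$ is bounded, and \eqref{eq:clr} then forces it to converge. Two vague limit points therefore agree on all boxes whose boundary is null for both, so they coincide. Thus $\mu_t$ has a vague limit $\mu_\infty$. By \eqref{eq:tail} the convergence extends to Schwartz functions.

Since $\Ball_r$ is compact and lies in the interior of $\Ball_{r'}$ for $r<r'$, we have $\mu_\infty(\Ball_r)=c_0r^a$. Hence $\mu_\infty\neq0$ and $\mu_\infty(\{0\})=0$. A point outside $\Cone$ has a neighbourhood that misses $\delta_t\Orb_\pi$ for all small $t$, so $\mu_\infty$ is supported in $\Cone$. Invariance passes to the limit. Homogeneity follows from $(\delta_r)_*\mu_t=\frac{\mathsf w(rt)}{\mathsf w(t)}\mu_{rt}$.
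\end{proof}

The orbit space $\widehat N$ is a standard Borel space, and each orbit carries a unique invariant measure up to a factor. Disintegration therefore gives a unique $\sigma$-finite measure $\nu\neq0$ on $\Irr(\Cone)$ with
\begin{equation}\label{eq:nu}
\mu_\infty=\int\mu_\rho\D\nu(\rho).
\end{equation}
As $(\delta_r)_*\mu_\rho=\mu_{\rho_r}$, uniqueness implies
\begin{equation}\label{eq:nu-hom}
\int F(\rho_r)\D\nu(\rho)=r^{-a}\int F(\rho)\D\nu(\rho)\qquad\text{for measurable }F\geq0.
\end{equation}
By the character formula (K3), Proposition~\ref{prop:measure} says that
\begin{equation}\label{eq:trace}
\lim_{t\to0}\frac{\Tr\pi_t(f)}{\mathsf w(t)}=\int\Tr\rho(f)\D\nu(\rho)\qquad\text{for }f\in\Sch(N),
\end{equation}
where the integral converges absolutely.

\subsection{Operators of negative order}

For a compact self-adjoint operator $B$ and $s>0$, let $n(s,B)$ be the number of eigenvalues larger than $s$, counted with multiplicity.

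\begin{lemma}\label{lem:moments}
Let $f=f^*\in\Sch(N)$ and $0<s<s'$. Then
\[\limsup_{t\to0}\frac{n(s',\pi_t(f))}{\mathsf w(t)}\leq\int n(s,\rho(f))\D\nu(\rho)<\infty,\qquad
\liminf_{t\to0}\frac{n(s,\pi_t(f))}{\mathsf w(t)}\geq\int n(s',\rho(f))\D\nu(\rho).\]
\end{lemma}

\begin{proof}
Choose a continuous function $g$ with $1_{(s',\infty)}\leq g\leq1_{(s,\infty)}$. Given $\varepsilon>0$, there is a polynomial $p$ with $\abs{g(x)-x^2p(x)}\leq\varepsilon x^2$ for $\abs x\leq\norm f_{L^1}$. Hence $\abs{\Tr g(B)-\Tr B^2p(B)}\leq\varepsilon\Tr B^2$ for $B=\pi_t(f)$ and for $B=\rho(f)$. Apply \eqref{eq:trace} to the convolution powers of $f$ and let $\varepsilon\to0$. This gives
\[\lim_{t\to0}\frac{\Tr g(\pi_t(f))}{\mathsf w(t)}=\int\Tr g(\rho(f))\D\nu(\rho),\]
which implies both inequalities. Finiteness follows from $n(s,\rho(f))\leq s^{-2}\Tr\rho(f*f)$.
\end{proof}

We pass from Schwartz functions to operators of negative order by a perturbation argument in the manner of Birman and Solomyak \cite{BS77}. No ellipticity is needed.

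\begin{theorem}\label{thm:negative}
Let $m>0$ and $A=A^*\in\Psi_\pi^{-m}$. Then $A$ and all $\sigma_\rho(A)$, $\rho\in\Irr(\Cone)$, are compact, and
\[\lim_{t\to0}\frac{n(t^m,A)}{t^{-a}\abs{\log t}^b}=\int n(1,\sigma_\rho(A))\D\nu(\rho)<\infty .\]
\end{theorem}

\begin{proof}
Write $A=\pi(u)$ with $u=u^*\in\Ess^{-m}(N)$. Put $A_t=t^{-m}A$, $L_t=t\Lambda=L_{\pi_t}$ and $A_\rho=\sigma_\rho(A)$. We let $\bullet$ stand for either $t>0$ or $\rho\in\Irr(\Cone)$. With $C_0=1+\norm{A\Lambda^m}$, \eqref{eq:norm} gives
\begin{equation}\label{eq:uniform}
\norm{A_\bullet L_\bullet^m}\leq C_0 .
\end{equation}
In particular $A_\bullet$ is compact.

\textbf{(1)} \emph{Truncation.} Let $0<\varepsilon<1$ be so small that $\kappa=2C_0\varepsilon^m<\frac14$. Choose $\chi\in C_c^\infty(0,\infty)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[\varepsilon,1/\varepsilon]$. Put
\[B_\bullet=\chi(L_\bullet)A_\bullet\chi(L_\bullet),\qquad f=k_\chi*(u_\infty*k_\chi)\in\Sch(N).\]
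Then $B_\rho=\rho(f)$ and $B_t=\pi_t(k_\chi*t^{-m}(\delta_{1/t}u)*k_\chi)$. By \eqref{eq:limit}, $f$ is self-adjoint and $\norm{B_t-\pi_t(f)}\leq\kappa$ for small $t$.

Let $r_\bullet$ be the rank of the spectral projection of $L_\bullet$ for $[0,\varepsilon]$. If $\zeta$ is in the kernel of this projection, then $\zeta'=(1-\chi(L_\bullet))\zeta$ has spectral support in $[1/\varepsilon,\infty)$. So $\norm{A_\bullet\zeta'}\leq C_0\varepsilon^m\norm\zeta$ by \eqref{eq:uniform}, and
\[\abs{\langle(A_\bullet-B_\bullet)\zeta,\zeta\rangle}=\abs{\langle\zeta,A_\bullet\zeta'\rangle+\langle A_\bullet\zeta',\chi(L_\bullet)\zeta\rangle}\leq\kappa\norm\zeta^2 .\]
For $s>0$ the min-max principle yields
\begin{equation}\label{eq:minmax}
n(s+\kappa,A_\bullet)\leq n(s,B_\bullet)+r_\bullet,\qquad n(s+\kappa,B_\bullet)\leq n(s,A_\bullet)+r_\bullet .
\end{equation}

\textbf{(2)} \emph{The ranks are small.} Let $\psi(x)=\exp(1-x^{2q})$. Then $r_\bullet\leq\Tr\psi(L_\bullet/\varepsilon)$, and $\psi(L_\bullet/\varepsilon)$ is the image of $\delta_{1/\varepsilon}k_\psi$ under $\pi_t$ or $\rho$. The constant $C_1=\int\Tr\rho(k_\psi)\D\nu(\rho)$ does not depend on $\varepsilon$. By \eqref{eq:trace} and \eqref{eq:nu-hom},
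\begin{equation}\label{eq:rank}
\limsup_{t\to0}\frac{r_t}{\mathsf w(t)}\leq C_1\varepsilon^a,\qquad\int r_\rho\D\nu(\rho)\leq C_1\varepsilon^a .
\end{equation}

\textbf{(3)} \emph{Conclusion.} For each $\rho$ we have $B_\rho\to A_\rho$ in norm as $\varepsilon\to0$, so $\rho\mapsto n(s,A_\rho)$ is measurable. Put $J(s)=\int n(s,A_\rho)\D\nu(\rho)$. By \eqref{eq:minmax}, \eqref{eq:rank} and Lemma~\ref{lem:moments}, $J(1)$ is finite. Since $A_{\rho_r}=r^{-m}A_\rho$, \eqref{eq:nu-hom} gives $J(s)=s^{-a/m}J(1)$.

For small $t$, step (1) shows that
\[n(1+2\kappa,\pi_t(f))-r_t\leq n(1,A_t)\leq n(1-2\kappa,\pi_t(f))+r_t .\]
By Lemma~\ref{lem:moments} and \eqref{eq:rank}, every limit point of $n(1,A_t)/\mathsf w(t)$ lies between
\[\int n(1+3\kappa,B_\rho)\D\nu(\rho)-C_1\varepsilon^a\qquad\text{and}\qquad\int n(1-3\kappa,B_\rho)\D\nu(\rho)+C_1\varepsilon^a .\]
By \eqref{eq:minmax} and \eqref{eq:rank} again, it lies between $J(1+4\kappa)-2C_1\varepsilon^a$ and $J(1-4\kappa)+2C_1\varepsilon^a$. Both bounds tend to $J(1)$ as $\varepsilon\to0$, and $n(1,A_t)=n(t^m,A)$.
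\end{proof}

\subsection{Operators of positive order}

For a self-adjoint operator $P$ with compact resolvent, let $\Num(\lambda,P)$ be the number of its eigenvalues in $(0,\lambda)$, counted with multiplicity.

\begin{theorem}\label{thm:weyl}
Let $m>0$ and let $P\in\Psi^m_\pi$ be formally self-adjoint and $\Cone$-elliptic. Then $P$ is self-adjoint on $\Hil^m$ and has compact resolvent. Each $\sigma_\rho(P)$, $\rho\in\Irr(\Cone)$, is essentially self-adjoint with compact inverse. Moreover,
\[\lim_{\lambda\to\infty}\frac{\Num(\lambda,\pm P)}{\lambda^{a/m}(\log\lambda)^b}=c_\pm,\qquad\text{where }c_\pm=m^{-b}\int\Num(1,\pm\sigma_\rho(P))\D\nu(\rho),\]
and $0<c_++c_-<\infty$.
\end{theorem}

\begin{proof}
The operator $P$ is symmetric on $\Hil^m$. The domain of its adjoint is $\{\zeta\in\Hil:P\zeta\in\Hil\}$, which is $\Hil^m$ by Theorem~\ref{thm:parametrix}. The resolvent is compact by Proposition~\ref{prop:mapping}(3). The kernel of $P$ is a finite-dimensional subspace of $\Hil^\infty$, so the orthogonal projection $\Pi$ onto it lies in $\Psi_\pi^{-\infty}$ by (K4).

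Let $A=(P+\Pi)^{-1}$. Choose $Q\in\Psi_\pi^{-m}$ and $S\in\Psi_\pi^{-\infty}$ with $Q(P+\Pi)=1-S$. Then $A=Q+SA$, and taking adjoints gives $A=Q^*+AS^*$. Hence
\[A=Q+SQ^*+SAS^* .\]
The last summand is in $\Psi_\pi^{-\infty}$ by (K4), so $A\in\Psi^{-m}_\pi$. The compact self-adjoint operator $\sigma_\rho(A)$ is inverse to $\sigma_\rho(P)$ on $\Hil^\infty_\rho$, which proves the assertion about $\sigma_\rho(P)$.

We have $\Num(\lambda,\pm P)=n(\lambda^{-1},\pm A)+O(1)$. So the formula is Theorem~\ref{thm:negative} for $\pm A$ with $t=\lambda^{-1/m}$. Suppose that $c_+=c_-=0$. By homogeneity, $\int n(s,\pm\sigma_\rho(A))\D\nu(\rho)=0$ for all $s>0$, so $\sigma_\rho(A)=0$ for $\nu$-almost all $\rho$. This is impossible, because $\sigma_\rho(A)$ is injective and $\nu\neq0$.
\end{proof}

\begin{remark}\label{rem:schatten}
Taking $P=\Lambda$ shows that, for $m>0$, the space $\Psi_\pi^{-m}$ is contained in the Schatten class of exponent $p$ if and only if $mp>a$.
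\end{remark}

\section{Shubin calculi without properties (P) and (R)}\label{sec:shubin}

We now fix an arbitrary Shubin action of $G$ on $\X$ and write $xv=\theta^1_v(x)$. Our task is to identify the calculus of \cite{ES24} with the calculus of a representation.

We first recall what is needed from \cite{ES24}. The space $\Psi_\Gamma^m$ consists of the restrictions $\PP_1$ to $t=1$ of certain families $\PP=(\PP_{x,t})$ of distributions on $G$, indexed by $\X\times\RR$. By \cite[Proposition~5.16]{ES24}, these families are characterized by their Fourier transform
\[\widehat\PP(x,t,\eta)=\langle\PP_{x,t},\E^{-\I\eta(\log v)}\rangle .\]
It has to be smooth on $\X\times\RR\times\lie g^*$, and $m$-homogeneous modulo Schwartz functions for the dilations $(\beta_\lambda(x),\lambda t,\alpha_\lambda(\eta))$. The operator and the product are given by
\begin{equation}\label{eq:es}
\Op(\PP_1)F(x)=\langle\PP_{x,1},v\mapsto F(xv)\rangle,\qquad
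\langle(\PP*\mathbb Q)_{x,1},\varphi\rangle=\bigl\langle\PP_{x,1},v\mapsto\langle\mathbb Q_{xv,1},\varphi(v\,\cdot\,)\rangle\bigr\rangle .
\end{equation}
The residual class is $\Psi^{-\infty}_\Gamma=\Sch(\X\times G)$. By \cite[Theorem~5.38]{ES24}, $\PP_1\in\Psi^m_\Gamma$ is elliptic if and only if it has a two-sided inverse in $\Psi_\Gamma^{-m}$ modulo $\Psi_\Gamma^{-\infty}$.

\subsection{Linearization}

The construction is a graded version of the classical linearization of an algebraic group action. Let $r_j$ be the weight of the coordinate $x_j$ on $\X$. Using exponential coordinates on $G$, expand
\[\theta^t_v(x)_j=\sum_{k\in\NN_0^n}c_{j,k}(x,t)\,v^k .\]
Let $W$ be the real span of the function $T(x,t)=t$ and the polynomials $c_{j,k}$. Equivalently, $W$ is spanned by $T$ and the translates of the $x_j$ under the action $(v\cdot w)(x,t)=w(\theta_v^t(x),t)$. So $W$ is a finite-dimensional $G$-module containing the $x_j$, and $T$ is fixed by $G$.

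\begin{lemma}
The group $N=W\rtimes G$ is graded by $\delta_\lambda(w,v)=(w(\beta_\lambda\,\cdot\,,\lambda\,\cdot\,),\alpha_\lambda(v))$. The element $T$ is central of degree $1$.
\end{lemma}

\begin{proof}
The definition of $\theta^t$ gives $\theta_v^{\lambda t}\circ\beta_\lambda=\beta_\lambda\circ\theta^t_{\alpha_\lambda(v)}$. Hence $c_{j,k}$ is homogeneous of degree $r_j+\sum_ik_iq_i\geq1$, so $W$ is graded by positive integers. The same identity gives $\delta_\lambda(v\cdot w)=\alpha_\lambda(v)\cdot\delta_\lambda w$, so $\delta_\lambda$ is an automorphism of $N$.
\end{proof}

Let $\iota\colon\X\times\RR\to W^*$ be the evaluation map, $\iota(x,t)(w)=w(x,t)$. We regard $\X\times\lie g^*$ as the subset $\iota(\X\times\{0\})\times\lie g^*$ of $\lie n^*=W^*\times\lie g^*$. The action of $G$ preserves Lebesgue measure on $\X$ \cite[Section~3.1]{ES24}. Therefore
\[\pi(w,v)F(x)=\E^{\I w(x,1)}F(xv),\qquad\pi^\reg(w,v)F(x,g)=\E^{\I w(x,1)}F(xv,gv)\]
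define unitary representations of $N$ on $L^2(\X)$ and $L^2(\X\times G)$. Both send $T$ to $\I$. For $u\in\Ess^m(N)$ define a family $\PP^u$ by
\[\langle\PP^u_{x,t},\varphi\rangle=\bigl\langle u,(w,v)\mapsto\E^{\I w(x,t)}\varphi(v)\bigr\rangle .\]

\begin{proposition}\label{prop:lift}
The map $u\mapsto\PP^u_1$ is multiplicative. It maps $\Ess^m(N)$ onto $\Psi^m_\Gamma$ and $\Sch(N)$ onto $\Psi_\Gamma^{-\infty}$. One has $\pi(u)=\Op(\PP_1^u)$ on $\Sch(\X)$, and $\pi^\reg(u)=0$ if and only if $\PP_1^u=0$. Thus
\[\Op(\Psi_\Gamma^m)=\Psi^m_\pi\qquad\text{and}\qquad\Psi_\Gamma^m\cong\Psi^m_{\pi^\reg}\qquad\text{for }m\in\RR\cup\{-\infty\}.\]
\end{proposition}

\begin{proof}
The coordinates $(w,\log v)$ differ from exponential coordinates on $N$ by a polynomial diffeomorphism commuting with the dilations. So the Fourier transform
\[\widetilde u(\omega,\eta)=\langle u,\E^{\I\omega(w)-\I\eta(\log v)}\rangle\]
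identifies $\Ess^m(N)$ with the smooth functions on $W^*\times\lie g^*$ that are $m$-homogeneous modulo Schwartz functions. By definition, $\widehat{\PP^u}(x,t,\eta)=\widetilde u(\iota(x,t),\eta)$.

Extend $x_1,\dots,x_d,T$ to a homogeneous basis of $W$. In the resulting coordinates $(z,z')$ on $W^*$ we have $\iota(z)=(z,c(z))$ for $z=(x,t)$ and a polynomial map $c$. The polynomial diffeomorphism $(z,z')\mapsto(z,z'-c(z))$ commutes with the dilations. It turns $\widetilde u\mapsto\widehat{\PP^u}$ into restriction to the subspace $z'=0$.

This restriction maps Schwartz functions onto Schwartz functions. A smooth homogeneous function $U(z,\eta)$ has the smooth homogeneous extension $U(z,\eta)\chi(\norm{z'}/\norm{(z,\eta)})$. Here the quasi-norms are smooth away from $0$, and $\chi\in C_c^\infty(\RR)$ equals $1$ near $0$. This proves the two statements about the image.

Since $\E^{\I(w+v\cdot w')(x,1)}=\E^{\I w(x,1)}\E^{\I w'(xv,1)}$, multiplicativity follows from \eqref{eq:es}. The formula for $\pi(u)$ is immediate from \eqref{eq:es}. Note that an operator with a formal adjoint on $\Hil^\infty$ is determined by its restriction to any dense subspace. Finally, for $F\in C_c^\infty(\X\times G)$,
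\[\pi^\reg(u)F(x,g)=\langle\PP^u_{x,1},v\mapsto F(xv,gv)\rangle .\]
For fixed $(x,g)$, every test function on $G$ has the form $v\mapsto F(xv,gv)$. Hence $\pi^\reg(u)$ and $\PP^u_1$ determine each other.
\end{proof}

\subsection{The cones of a Shubin action}

Define $\Phi\colon T^*\X\to\lie n^*$ by $\Phi(x,\xi)=\bigl(\iota(x,1),\,X\mapsto\langle\xi,\widehat X(x)\rangle\bigr)$.

\begin{proposition}\label{prop:support}
\begin{enumerate}
\item The support of $\pi$ is the closure of $\Phi(T^*\X)$, and its cone is the set $\Cone$ of limits \eqref{eq:cone-intro}. The cone of $\pi^\reg$ is $\X\times\lie g^*$.
\item If the action is transitive, then $\pi$ is irreducible, $\mu_\pi=(2\pi)^{-d}\Phi_*(\mathrm dx\D\xi)$ and $\Hil^\infty=\Sch(\X)$.
\item If the action is not transitive, then $\Psi^m_\pi$ contains no non-zero compact operator.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathsf Y$ be $\X$ or $\X\times G$. As $G$ is unipotent and acts polynomially, its orbits in $\mathsf Y$ are closed and its stabilizers are connected. So the orbit space is countably separated, and Lebesgue measure disintegrates into invariant measures on the orbits. The representation on $L^2(\mathsf Y)$ is therefore a direct integral of representations $\pi^y$ on the spaces $L^2(yG)$.

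Let $y\in\mathsf Y$ lie over $x\in\X$, and put $\ell_x=(\iota(x,1),0)$ and $\lie m_y=W+\lie g_y$. Then $\pi^y$ is induced from the character $\E^{\I\ell_x}$ of $W\rtimes G_y$. Consider
\[S_y=\ell_x+\lie m_y^\perp=\{\iota(x,1)\}\times\lie g_y^\perp .\]
The coadjoint action of $W$ preserves $S_y$, and that of $v\in G$ maps it to $S_{yv^{-1}}$. By (K2), the support of $\pi^y$ is the closure of $\bigcup_{y'\in yG}S_{y'}$.

The norm of a direct integral is the essential supremum of the norms, and $C^*(N)$ is separable. Hence there is an invariant conull set $\mathsf Y'$ such that the support of the representation on $L^2(\mathsf Y)$ is the closure of $\bigcup_{y\in\mathsf Y'}S_y$. For $\mathsf Y=\X$ we have $S_x=\Phi(T_x^*\X)$, and for $\mathsf Y=\X\times G$ we have $S_y=\{\iota(x,1)\}\times\lie g^*$. As $\mathsf Y'$ is dense, the supports are $\overline{\Phi(T^*\X)}$ and $\iota(\X\times\{1\})\times\lie g^*$. The cones are read off from $\delta_t\iota(x,1)=\iota(\beta_t(x),t)$.

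(2) Suppose that $X\in\lie g$ satisfies $\ell_x([X,W])=0$. Then $(\widehat Xx_j)(x)=0$ for all $j$, so $X\in\lie g_x$. Thus $\lie m_x$ is maximal isotropic, and $\pi=\pi^x$ is irreducible. The map $\Phi$ is the moment map for the action of $N$ on $T^*\X$ by cotangent lifts and fibre translations. It is an equivariant bijection onto $\Orb_\pi$, so it preserves the symplectic forms up to sign. This gives $\mu_\pi$.

Clearly $\Sch(\X)\subseteq\Hil^\infty$. For the converse, let $M(x)$ be the matrix with columns $\widehat X_j(x)$. By transitivity the polynomial $\det(MM^{\mathsf T})$ is everywhere positive. By the \L ojasiewicz--H\"ormander inequality it is bounded below by a multiple of a negative power of $1+\abs x$. Hence the entries of $M^{\mathsf T}(MM^{\mathsf T})^{-1}$ and all their derivatives grow at most polynomially. So every $\partial^k_x$ is a combination of monomials in the $\widehat X_j$ with polynomially bounded coefficients. It follows that $x^l\partial_x^kF\in L^2(\X)$ for all $k,l$ and all $F\in\Hil^\infty$.

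(3) No orbit is open, because orbits are closed and $\X$ is connected. So all orbits are null sets, and the von Neumann algebra of bounded invariant functions on $\X$ has no minimal projections. It therefore commutes with no non-zero compact operator. But it commutes with $\pi(N)$, and hence with every bounded operator in $\Psi^m_\pi$.
\end{proof}

\subsection{Ellipticity, Fredholm operators and spectral properties}

Let $H^s(\X)$ be the Sobolev spaces $\Hil^s$ of $\pi$, so that $H^0(\X)=L^2(\X)$.

\begin{theorem}\label{thm:main}
Consider any Shubin action of $G$ on $\X$. Let $\PP_1\in\Psi^m_\Gamma$ and $P=\Op(\PP_1)$, and choose $u\in\Ess^m(N)$ with $\PP_1=\PP_1^u$.
\begin{enumerate}
\item $\PP_1$ is elliptic if and only if $\sigma_\rho(u)$ and $\sigma_\rho(u^*)$ are injective for all $\rho\in\Irr(\X\times\lie g^*)$.
\item $P\colon H^{s+m}(\X)\to H^s(\X)$ is bounded for all $s\in\RR$. The symbols $\sigma_\rho(u)$ for $\rho\in\Irr(\Cone)$ depend only on $P$ and $m$. The operator $P$ has an inverse in $\Op(\Psi_\Gamma^{-m})$ modulo $\Op(\Psi_\Gamma^{-\infty})$ if and only if it is $\Cone$-elliptic.
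\item Operators of negative order are compact on $L^2(\X)$ if the action is transitive. Otherwise no non-zero operator of the calculus is compact.
\end{enumerate}
Suppose now that the action is transitive.
\begin{enumerate}\setcounter{enumi}{3}
\item One has $\bigcap_sH^s(\X)=\Sch(\X)$ and $\bigcup_sH^s(\X)=\Sch'(\X)$. For every $s$, the operator $P\colon H^{s+m}(\X)\to H^s(\X)$ is Fredholm if and only if it is $\Cone$-elliptic.
\item Let $m>0$, and let $P$ be formally self-adjoint and $\Cone$-elliptic. Then $P$ is self-adjoint on $H^m(\X)$ with discrete spectrum, and
\[\lim_{\lambda\to\infty}\frac{\Num(\lambda,\pm P)}{\lambda^{a/m}(\log\lambda)^b}=m^{-b}\int\Num(1,\pm\sigma_\rho(P))\D\nu(\rho).\]
Here $a$ and $b$ are given by \eqref{eq:volume-intro}, and $\nu$ by \eqref{eq:nu}. Both limits are finite and at least one is positive.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the identifications of Propositions~\ref{prop:lift} and~\ref{prop:support} throughout. Ellipticity of $\PP_1$ means that $\pi^\reg(u)$ has a two-sided parametrix. So (1) is Theorem~\ref{thm:parametrix} for $\pi^\reg$. Statements (2) to (4) follow from Proposition~\ref{prop:mapping}, Lemma~\ref{lem:positivity} and Theorem~\ref{thm:parametrix} for $\pi$, together with Proposition~\ref{prop:support}(2) and (3). Statement (5) is Theorem~\ref{thm:weyl}, once the exponents are identified.

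Let $\mathsf v(r)$ be the volume in \eqref{eq:volume-intro}. If $w\in W$ has degree $k$, then $\abs{w(x,1)}\leq Cr^k$ whenever $r\geq1$ and $\norm x_\beta\leq r$. Since $W$ contains the $x_j$, there is $C'$ with
\[\mu_\pi(\Ball_{r/C'})\leq(2\pi)^{-d}\,\mathsf v(r)\leq\mu_\pi(\Ball_{C'r})\qquad\text{for }r\geq1.\]
So \eqref{eq:volume-intro} holds with the exponents of \eqref{eq:ab}.
\end{proof}

\section{Examples and comparison to known results}\label{sec:examples}

We first explain how Theorem~\ref{thm:main} specializes under (P) and (R). Then we treat actions without these properties, and finally operators that do not come from a Shubin action.

\subsection{Comparison to the results under (P) and (R)}

Under (R), restriction to $t=0$ maps $W$ onto $\X^*$. Then $\X^*\rtimes^0G$ is a quotient of $N$, and $\Irr(\X\times\lie g^*)$ is the set of its non-trivial irreducible representations. So Theorem~\ref{thm:main}(1) becomes \cite[Proposition~6.1]{ES24}. If (P) holds as well, Theorem~\ref{thm:parametrix}(3) shows that $H^s(\X)$ is the Sobolev space defined in \cite{ES24}.

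\begin{corollary}\label{cor:P}
Suppose that (P) holds, and let $c=\abs{\det(\widehat X_1,\dots,\widehat X_n)}$. Then $\Cone=\X\times\lie g^*$, so the Fredholm operators are exactly the elliptic ones. Moreover,
\[a=Q(\alpha)+Q(\beta),\qquad b=0,\qquad\mu_\infty=(2\pi)^{-d}c^{-1}\D x\D\eta .\]
\end{corollary}

\begin{proof}
By (P), $c$ is a non-zero constant. Hence $\mu_\pi$ is the image of $(2\pi)^{-d}c^{-1}\D x\D\eta$ under $(x,\eta)\mapsto(\iota(x,1),\eta)$. All claims follow from $\delta_t(\iota(x,1),\eta)=(\iota(\beta_t(x),t),\alpha_t(\eta))$.
\end{proof}

By Remark~\ref{rem:schatten}, the Hilbert--Schmidt and trace class thresholds in \cite[Section~6.3]{ES24} are therefore sharp. The harmonic oscillator on the Heisenberg group $H_n$ is elliptic of order $2$ for an action with (P) and $Q(\alpha)+Q(\beta)=6n+3$ \cite[Section~6.1]{ES24}. So $\Num(\lambda)/\lambda^{(6n+3)/2}$ has a positive limit. The exponent was found in \cite{RR22}.

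\subsection{Examples without (P) or (R)}

\begin{example}
For any Shubin action, let $q$ be a common multiple of the $q_j$ and $r_j$, and consider
\[P=\sum_j(-\I\widehat X_j)^{2q/q_j}+\sum_jx_j^{2q/r_j}.\]
Let $\rho\in\Irr(\Cone)$. A vector in the kernel of $\sigma_\rho(P)$ is annihilated by the elements $X_j$, $x_j$ and $T$ of $\lie n$. These generate $\lie n$, so the vector is zero and $P$ is $\Cone$-elliptic.

The action of the Engel group on itself in \cite[Section~4.3]{ES24} has (P) but not (R), with $Q(\alpha)=7$ and $Q(\beta)=4$. For it we obtain $\Num(\lambda,P)\sim c\,\lambda^{11/(2q)}$ with $c>0$.
\end{example}

\begin{example}
We consider a variant of the Grushin action of \cite[Section~4.3]{ES24}. Let $H_1$, with weights $1,1,2$, act on $\RR^2$ by
\[(x,y)v=\bigl(x+v_1,\ y+v_3+xv_2+\tfrac12v_1v_2\bigr),\]
and let $\beta_\lambda(x,y)=(\lambda^px,\lambda y)$ with $p\in\{1,2\}$. This is a transitive Shubin action that is not free. Its fundamental vector fields are $\partial_x$, $x\partial_y$ and $\partial_y$. The cone $\Cone$ consists of the limits of the points $(t^px,ty,t\xi_1,tx\xi_2,t^2\xi_2)$.

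Let $p=1$. For fixed $t$ these points form the hypersurface $x\eta_3=t^2\eta_2$ in the coordinates $(x,y,\eta)$ of $\X\times\lie g^*$. Hence $\Cone=\{x\eta_3=0\}$. For $c_1,c_2\in\CC$ consider
\[P=-\partial_x^2-x^2\partial_y^2+y^2+c_1x^2-\I c_2\partial_y .\]
For $\eta_3=0$ the symbol is the number $\eta_1^2+\eta_2^2+y^2+c_1x^2$. For $\eta_3\neq0$ it is diagonal in a Hermite basis, with eigenvalues
\[(2k+1)\abs{\eta_3}+y^2+c_1x^2+c_2\eta_3,\qquad k\in\NN_0 .\]
So $P\colon H^2(\X)\to L^2(\X)$ is Fredholm if and only if $c_1\notin(-\infty,0]$ and $\pm c_2\notin[1,\infty)$. This holds for $c_1=\I-2$ and $c_2=\I$. But then the lowest eigenvalue vanishes at the point $(x,y,\eta_3)=(1,1,-1)$ outside $\Cone$. Thus $P$ is Fredholm, although the fibred distribution given by this expression is not elliptic.

Now let $p\in\{1,2\}$ and let $F$ be continuous with compact support. A change of variables gives
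\[\int F(t^px,ty,t\xi_1,tx\xi_2,t^2\xi_2)\D x\D y\D\xi=t^{-3}\int F\Bigl(t^px,y,\eta_1,\eta_2,\frac{t\eta_2}x\Bigr)\frac{\mathrm dx}{\abs x}\D y\D\eta_1\D\eta_2 .\]
Substitute $x=\pm t^s$. The integrand tends to $F(0,y,\eta_1,\eta_2,0)$ for $-p<s<1$, and to $0$ for $s\notin[-p,1]$ and $\eta_2\neq0$. For $t\leq\frac12$ it is supported where $\abs s\leq C(1+\abs{\log\abs{\eta_2}})$, so dominated convergence applies. We find $a=3$, $b=1$ and
\[\mu_\infty=\frac{2(p+1)}{(2\pi)^2}\D y\D\eta_1\D\eta_2\qquad\text{on }\{x=\eta_3=0\}.\]
These points are one-dimensional representations, so $\nu=\mu_\infty$. The cases $p=1$ and $p=2$ give, respectively,
\begin{align*}
\Num(\lambda,-\partial_x^2-x^2\partial_y^2+x^2+y^2)&\sim\frac2{3\pi}\lambda^{3/2}\log\lambda,\\
\Num(\lambda,-\partial_x^2-x^2\partial_y^2+y^2)&\sim\frac1\pi\lambda^{3/2}\log\lambda .
\end{align*}
The second operator is $\Cone$-elliptic for $p=2$, because then $X_1$, $X_2$, $y$ and $T$ generate $\lie n$. A Fourier transform in $y$ turns it into $-\Delta+x^2y^2$. So the second formula agrees with the result of Simon \cite{Sim83}, including the constant.
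\end{example}

\subsection{Rockland operators and Schr\"odinger operators}

Theorem~\ref{thm:weyl} does not require a Shubin action. Applied to $N=G\times\RR$, it turns the two-sided bounds of \cite{tER97} into asymptotics.

\begin{corollary}\label{cor:rockland}
Let $D$ be a positive Rockland operator of degree $m$ on a graded group $G$, and let $\pi$ be an infinite-dimensional irreducible unitary representation of $G$. Then $\Num(\lambda,\pi(D))\sim c\,\lambda^{a/m}(\log\lambda)^b$, where $a,b$ are given by \eqref{eq:ab} and $c=m^{-b}\int\Num(1,\rho(D))\D\nu(\rho)\in(0,\infty)$.
\end{corollary}

Finally, let $A_1,\dots,A_d$ and $V$ be real polynomials on $\RR^d$ with $V$ bounded below. Put
\[H=\sum_j(-\I\partial_j-A_j)^2+V,\qquad B_{jk}=\partial_jA_k-\partial_kA_j .\]
If $V$ and all $B_{jk}$ are constant in some direction, then $H$ commutes with magnetic translations in that direction, and its spectrum is not discrete. The next result covers all other cases. Let
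\[\mathsf m(x)=\sum_{\gamma\in\NN_0^d}\Bigl(\abs{\partial^\gamma V(x)}^{\frac1{2+\abs\gamma}}+\sum_{j<k}\abs{\partial^\gamma B_{jk}(x)}^{\frac1{2+\abs\gamma}}\Bigr).\]

\begin{corollary}\label{cor:schroedinger}
Suppose that no $0\neq e\in\RR^d$ satisfies $\partial_eV=0$ and $\partial_eB_{jk}=0$ for all $j,k$. Then $H$ has discrete spectrum and
\[\Num(\lambda,H)\sim c\,\lambda^{a/2}(\log\lambda)^b,\qquad\text{where }r^d\vol\{x:\mathsf m(x)\leq r\}\asymp r^a(\log r)^b .\]
The constant $c\in(0,\infty)$ is given by Theorem~\ref{thm:weyl} for the representation constructed in the proof.
\end{corollary}

\begin{proof}
Adding a constant changes neither asymptotic relation, so assume $V\geq0$. The operators $\partial_j-\I A_j$ and $\I V$ belong to the Lie algebra of a nilpotent group of unitaries on $L^2(\RR^d)$. This group is generated by the translations and by the multiplications with $\E^{\I p}$, for real polynomials $p$ of bounded degree. Let $\lie n$ be the direct sum of $\RR T$ and a free nilpotent Lie algebra of sufficiently large step on generators $Z_0,\dots,Z_d$. Give $Z_0$ degree $2$, and give $T,Z_1,\dots,Z_d$ degree $1$. We obtain a unitary representation of $N$ with
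\[\pi(T)=\I,\qquad\pi(Z_0)=\I V,\qquad\pi(Z_j)=\partial_j-\I A_j\quad(j\geq1).\]

Let $\lie m=\RR T+\RR Z_0+[\lie n,\lie n]$. An element $Y\in\lie m$ acts as multiplication by $\I p_Y$ for a real polynomial $p_Y$. The $p_Y$ with $Y$ of degree $2+l$ span the same space as the derivatives of order $l$ of $V$ and the $B_{jk}$. The representation $\pi$ is induced from the character of $\exp\lie m$ with differential $Y\mapsto\I p_Y(0)$.

Suppose that $\sum_{j\geq1}e_jZ_j$ is orthogonal to $\lie m$ for the associated skew form. Then all derivatives of $\partial_eV$ and $\partial_eB_{jk}$ vanish at $0$, so $e=0$. By (K2), $\pi$ is irreducible. Its orbit consists of the functionals with $\ell(Z_j)=\xi_j$ for $j\geq1$ and $\ell(Y)=p_Y(x)$ for $Y\in\lie m$, where $(x,\xi)\in\RR^{2d}$. The Liouville measure is $(2\pi)^{-d}\D x\D\xi$. This identifies $a$ and $b$ as in the proof of Theorem~\ref{thm:main}.

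We have $H=\pi(-\sum_{j\geq1}Z_j^2-\I Z_0)\in\Psi^2_\pi$, and it remains to check $\Cone$-ellipticity. Let $\rho\in\Irr(\Cone)$. As $V\geq0$, Lemma~\ref{lem:positivity} gives $-\I\rho(Z_0)\geq0$. So $\sigma_\rho(H)\zeta=0$ implies $\rho(Z_j)\zeta=0$ for $j\geq1$ and $\langle\rho(Z_0)\zeta,\zeta\rangle=0$. By the Cauchy--Schwarz inequality, $\rho(Z_0)\zeta=0$. Since also $\rho(T)=0$, the vector $\zeta$ is invariant, and hence zero. Now apply Theorem~\ref{thm:weyl}.
\end{proof}

\end{document}
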